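\documentclass[12pt]{amsart}

\usepackage[mathscr]{euscript}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Lex}{\operatorname{Lex}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\bcat}[1]{\mathbb{#1}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\spaces}{\mathscr{S}}
\newcommand{\Weil}{\mathbb{W}\mathrm{eil}}
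\newcommand{\Catinf}{\mathbb{C}\mathrm{at}_\infty}
\newcommand{\Catdiff}{\Catinf^{\mathrm{diff}}}
\newcommand{\Catprca}{\Catinf^{\mathrm{pr,ca}}}
\newcommand{\Topos}{\mathbb{T}\mathrm{opos}_\infty}
\newcommand{\Logos}{\mathbb{L}\mathrm{ogos}_\infty}
\newcommand{\Inj}{\mathbb{I}\mathrm{nj}}
\newcommand{\tinfty}{\texorpdfstring{$\infty$}{infinity}}

\begin{document}

\title[Tangent structures by generators and relations]{Tangent structures on \tinfty-toposes by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ching's theorem that the Goodwillie tangent structure has a representable dual on $\infty$-toposes, which on injective $\infty$-toposes is the Goodwillie structure on $\infty$-categories of points. We write down the dual tangent bundle of any $\infty$-topos by generators and relations, so that no general exponentiability theorem is needed. All higher coherences come from a Yoneda argument.
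\end{abstract}

\maketitle

In~\cite{ching}, Ching shows that the Goodwillie tangent structure $T$ of Bauer, Burke and Ching~\cite{BBC} gives rise to two tangent structures for $\infty$-toposes. The values $\cat{T}^A = T^A(\spaces)$ of $T$ on the $\infty$-category of spaces, indexed by Weil-algebras $A$, form an infinitesimal object. This object corepresents the restriction of $T$ to $\Logos = \Topos^{op}$, and represents a `geometric' tangent structure $U^A(\cat{X}) = \cat{X}^{\cat{T}^A}$ on $\Topos$ \cite[2.10, 2.13, 2.14]{ching}. On injective $\infty$-toposes, passing to points turns $U$ back into $T$ \cite[3.6]{ching}. We reprove these results here as Theorems~\ref{thm:dual} and~\ref{thm:points}.

Ching's proof, the only earlier one that we know, draws on a good deal of general theory. The product of $\infty$-toposes is identified with the tensor product of presentable $\infty$-categories, and is then shown to preserve pushouts. The functor $U^A$ is obtained from the exponentiability theorem of Anel and Lejay~\cite{AL} and Lurie~\cite[21.1.6.12]{SAG}, which rests on the theory of continuous $\infty$-categories. Its values on injective objects are read off from Lurie's calculation of exponentials~\cite[21.1.4.3, 21.1.6.9]{SAG}.

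We replace these ingredients by two observations. The first is that excision is a finite limit condition. A left exact functor $\sD \to T^A(\cat{Y})$ is a diagram in $\cat{Y}$ in which certain finite cones are limits, so it is the same thing as a left exact functor $\sD_A \to \cat{Y}$ for a suitable $\sD_A$. Hence $U^A$ takes presheaves on $\sD$ to presheaves on $\sD_A$. Imposing relations gives $U^A(\cat{X})$ for every $\cat{X}$, and interchanging the two variables of the diagram gives the calculation of points.

The second observation is that representability can be checked one Weil-algebra at a time. A tangent structure includes an infinite amount of coherence data, but the functor $\cat{D} \boxtimes -$, taken together with its projection to the identity, remembers the object $\cat{D}$ fully faithfully. So we never have to construct a monoidal structure on a comparison map, a step that is left to the reader in~\cite[2.14, 3.6]{ching}.

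Apart from basic higher category theory, we quote only the two results that are needed to state the theorems: the construction of the Goodwillie tangent structure, and the classification of injective $\infty$-toposes by their points.

Section~\ref{sec:rep} contains the criterion for representability. The dual tangent structures are built in Section~\ref{sec:top}, and the injective case is treated in Section~\ref{sec:points}.

\subsection*{Acknowledgements}

The theorems are Ching's. For ordinary categories, the description of representable tangent structures by infinitesimal objects, and the passage to adjoints, are due to Cockett and Cruttwell~\cite[5.7, 5.17]{CC}. The plan of building an exponential first for a free target goes back to Johnstone and Joyal~\cite{JJ}, and is also followed in~\cite{AL,SAG}. Lemma~\ref{lem:coproduct} is~\cite[2.15]{ching}; we prove it by an easy special case of the argument of~\cite[2.15]{AL}. Lemma~\ref{lem:unique} is a variant of~\cite[1.5]{ching}.

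\section{Recognizing representable tangent structures} \label{sec:rep}

Let $\Weil$ denote the monoidal $\infty$-category of Weil-algebras of~\cite{BBC}.\footnote{This is $\Weil_\infty$ in the revised version of~\cite{BBC}. It replaces the ordinary category used in the first version, and in~\cite{ching}, following a correction by Nikolaus and Ramzi. The change has no effect on the arguments given here.} All that we need to know is that its unit $\N$ is an initial object, and that certain of its squares are designated as \emph{tangent pullbacks}. An \emph{action} on an $\infty$-category $\bcat{X}$ is a monoidal functor $T: \Weil \to \End(\bcat{X})$. It is a \emph{tangent structure} if each functor $A \mapsto T^A(X)$ preserves the tangent pullbacks, and an equivalence of tangent structures is an equivalence of $\infty$-categories with action. The map $\N \to A$ induces the \emph{zero section} $\id \to T^A$.

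Suppose that $\bcat{X}$ has finite products, written $\boxtimes$, with terminal object $1$. There is a monoidal functor
\[ \mu: \bcat{X}^{op} \to \End(\bcat{X}^{op}); \quad \cat{D} \mapsto \cat{D} \boxtimes -. \]
An object $\cat{D}$ is \emph{exponentiable} if $\cat{D} \boxtimes -: \bcat{X} \to \bcat{X}$ has a right adjoint $(-)^{\cat{D}}$. Given a full subcategory $\bcat{I} \subseteq \bcat{X}$, let $\bcat{E} \subseteq \bcat{X}$ be the full subcategory of exponentiable $\cat{D}$ for which $(-)^{\cat{D}}$ preserves $\bcat{I}$. It is closed under finite products, and passing to adjoints gives a monoidal functor
\[ \varepsilon: \bcat{E}^{op} \to \End(\bcat{I}); \quad \cat{D} \mapsto (-)^{\cat{D}}. \]
The map $\cat{D} \to 1$ makes $\mu(\cat{D})$ and $\varepsilon(\cat{D})$ into functors under $\id$.

\begin{definition}[{\cite[Sec. 1]{ching}}]
An \emph{infinitesimal object} in $\bcat{X}$ is a monoidal functor $\cat{D}^\bullet: \Weil \to \bcat{X}^{op}$ that preserves the tangent pullbacks. It \emph{corepresents} any tangent structure on $\bcat{X}^{op}$ equivalent to $\mu\cat{D}^\bullet$. If its values are exponentiable, it \emph{represents} any tangent structure on $\bcat{I} = \bcat{X}$ equivalent to $\varepsilon\cat{D}^\bullet$. Two tangent structures related in this way are \emph{dual}.
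\end{definition}

Recall that $\bcat{I}$ is \emph{codense} in $\bcat{X}$ if $Y \mapsto \Hom_{\bcat{X}}(Y,-)$ is a fully faithful functor from $\bcat{X}^{op}$ to space-valued functors on $\bcat{I}$.

\begin{proposition} \label{prop:recognize}
Let $\bcat{X}$ be an $\infty$-category with finite products.
\begin{enumerate}
\item Let $T$ be an action on $\bcat{X}^{op}$. If each $T^A$ is equivalent under $\id$ to a value of $\mu$, then $T \simeq \mu\cat{D}^\bullet$ as actions, for some monoidal functor $\cat{D}^\bullet: \Weil \to \bcat{X}^{op}$.
\item Let $T$ be an action on a codense full subcategory $\bcat{I} \subseteq \bcat{X}$ that contains $1$. If each $T^A$ is equivalent under $\id$ to a value of $\varepsilon$, then $T \simeq \varepsilon\cat{D}^\bullet$ as actions, for some monoidal functor $\cat{D}^\bullet: \Weil \to \bcat{E}^{op}$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\bcat{M}$ is a monoidal $\infty$-category with unit $u$, then the slice $\bcat{M}_{u/} = \{u\} \times_{\bcat{M}} \Fun(\Delta^1,\bcat{M})$ is monoidal, functorially in $\bcat{M}$. The forgetful functor $\bcat{M}_{u/} \to \bcat{M}$ is an equivalence when $u$ is initial, as it is in $\Weil$, $\bcat{X}^{op}$ and $\bcat{E}^{op}$. So $T$, $\mu$ and $\varepsilon$ lift to monoidal functors into $\End(-)_{\id/}$. By hypothesis, the lift of $T$ lands in the essential image of the lift of $\mu$ or $\varepsilon$. It therefore suffices to show that these last two lifts are fully faithful.

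Let $i: \bcat{I} \to \bcat{X}$ be the inclusion of a full subcategory containing $1$. A natural transformation $\cat{D}' \boxtimes i \to \cat{D} \boxtimes i$ over $i$ is a cocone from $\cat{D}' \boxtimes i$ to $\cat{D}$. Since $1$ is terminal in $\bcat{I}$, the space of such cocones is $\Hom_{\bcat{X}}(\cat{D}',\cat{D})$. Thus the functor
\begin{equation} \label{eq:ff} \bcat{X} \to \Fun(\bcat{I},\bcat{X})_{/i}; \quad \cat{D} \mapsto \cat{D} \boxtimes i \end{equation}
is fully faithful. Taking $\bcat{I} = \bcat{X}$ and passing to opposites proves (1).

For (2), both $\End(\bcat{I})$ and $\Fun(\bcat{I},\bcat{X})^{op}$ embed fully faithfully in the space-valued functors of $(Z,X) \in \bcat{I}^{op} \times \bcat{I}$: the first by $F \mapsto \Hom(Z,FX)$, and the second, by codensity, by $H \mapsto \Hom(HZ,X)$. The images of $(-)^{\cat{D}}$ and $\cat{D} \boxtimes i$ agree, naturally in $\cat{D}$. So the lift of $\varepsilon$ is fully faithful because (\ref{eq:ff}) is.
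\end{proof}

\begin{lemma} \label{lem:unique}
Two monoidal functors $\Weil \to \bcat{X}^{op}$ are monoidally equivalent as soon as their underlying functors are equivalent.
\end{lemma}
\begin{proof}
By~\cite[2.4.3.9]{HA}, the $\infty$-category of maps from a unital $\infty$-operad to a cocartesian one is equivalent to that of functors between their underlying $\infty$-categories. The $\infty$-operad $\Weil^{\otimes}$ is unital since $\N$ is initial, and its maps to the cocartesian $\infty$-operad on $\bcat{X}^{op}$ are the lax monoidal functors $\Weil \to \bcat{X}^{op}$.
\end{proof}

\section{Presentations of \tinfty-toposes} \label{sec:top}

Let $\Catinf$ be the $\infty$-category of large $\infty$-categories, and $\spaces$ that of small spaces. In the terminology of~\cite{AJ}, a \emph{logos morphism} is a functor between $\infty$-toposes that preserves small colimits and finite limits. These functors form a subcategory $\Logos \subseteq \Catinf$ with initial object $\spaces$, and $\Topos = \Logos^{op}$. Thus the product $\boxtimes$ in $\Topos$ is the coproduct in $\Logos$. We write $\Fun^*$ and $\Lex$ for $\infty$-categories of logos morphisms and of left exact functors, and $y: \sD \to \cat{P}(\sD)$ for the Yoneda embedding. A \emph{localization} is a functor with a fully faithful right adjoint. We use the following standard facts.

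\begin{itemize} \itemsep=4pt
\item[(L1)] If $\sD$ is small and has finite limits, then $\Fun^*(\cat{P}(\sD),\cat{Y}) \simeq \Lex(\sD,\cat{Y})$ for every $\infty$-topos $\cat{Y}$ \cite[5.1.5.6, 6.1.5.2]{HTT}. Every $\infty$-topos $\cat{X}$ has a \emph{presentation}: an accessible left exact localization $\cat{P}(\sD) \to \cat{X}$ with $\sD$ of this kind~\cite[2.6]{AL}.

\item[(L2)] Given a set of finite cones in a small $\infty$-category $\sC$, there is a functor $\sC \to \sC'$ to a small $\infty$-category with finite limits such that, for any $\cat{Y}$ with finite limits, restriction identifies $\Lex(\sC',\cat{Y})$ with the $\infty$-category of functors $\sC \to \cat{Y}$ that take those cones to limits~\cite[5.3.6.2]{HTT}.

\item[(L3)] For a set $W$ of maps in an $\infty$-topos $\cat{E}$, there is a universal logos morphism $\cat{E} \to \cat{E}[W^{-1}]$ that inverts $W$ \cite[6.2.1.1, 6.2.1.2]{HTT}. Any accessible left exact localization of $\cat{E}$ consists of the $W$-local objects for some set $W$, and is $\cat{E}[W^{-1}]$ for every such $W$ \cite[5.5.4.2, 5.5.4.20]{HTT}.

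\item[(L4)] Let $\ell: \cat{E} \to \cat{E}'$ be a left exact localization of a presentable $\infty$-category. A functor $F$ on $\cat{E}'$ preserves finite limits, or colimits of a given shape, whenever $F\ell$ does. Indeed, every diagram in $\cat{E}'$ is the image of one in $\cat{E}$.
\end{itemize}

Next we recall the Goodwillie tangent structure $T$ from the second part of~\cite{BBC}. It is defined on the subcategory $\Catdiff \subseteq \Catinf$ of \emph{differentiable} $\infty$-categories, meaning those with commuting finite limits and sequential colimits, and functors that preserve sequential colimits. For a Weil-algebra $A$ with $n$ generators, let $\sK_A$ be the $n$th power of the $\infty$-category of finite pointed spaces. Then $T^A(\cat{C}) \subseteq \Fun(\sK_A,\cat{C})$ is the full subcategory of \emph{$A$-excisive} functors: those that take a certain set of squares in $\sK_A$, depending only on $A$, to pullbacks. The action is obtained by localizing these functor $\infty$-categories, and has the following properties.

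\begin{itemize} \itemsep=4pt
\item[(G1)] The inclusion $T^A(\cat{C}) \subseteq \Fun(\sK_A,\cat{C})$ has a left exact left adjoint $P_A$, and these form a natural transformation $\Fun(\sK_A,-) \to T^A$.
\item[(G2)] For each $\phi: A \to A'$ there is a functor $\tilde\phi: \sK_{A'} \to \sK_A$ such that $T^\phi P_A \simeq P_{A'}\tilde\phi^*$, naturally in $\cat{C}$. In particular, the zero section is the constant diagram functor followed by $P_A$.
\item[(G3)] Each functor $A \mapsto T^A(\cat{C})$ takes the tangent pullbacks to pullbacks in $\Catinf$.
\end{itemize}

\begin{lemma} \label{lem:restrict}
The action $T$ restricts to a tangent structure on $\Logos$. There, $T^A$ is a subfunctor of $\Fun(\sK_A,-)$.
\end{lemma}
\begin{proof}
Filtered colimits in an $\infty$-topos $\cat{X}$ are left exact~\cite[7.3.4.7]{HTT}. So $\cat{X}$ is differentiable and the left exact localization $P_A$ is accessible, whence $T^A(\cat{X})$ is an $\infty$-topos. For a logos morphism $G$, the functors $T^A(G)P_A \simeq P_AG_*$ and $T^\phi P_A \simeq P_{A'}\tilde\phi^*$ are logos morphisms, so $T^A(G)$ and $T^\phi$ are too, by (L4). The tangent pullbacks are preserved by (G3), since limits in $\Logos$ are formed in $\Catinf$ \cite[6.3.2.3]{HTT}. Lastly, $G_*$ preserves $A$-excisive functors, so these form a subfunctor of $\Fun(\sK_A,-)$ on $\Logos$, which $P_A$ identifies with $T^A$.
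\end{proof}

Write $\cat{T}^A = T^A(\spaces)$, and let $!: \spaces \to \cat{X}$ be the unique logos morphism.

\begin{lemma} \label{lem:coproduct}
For an $\infty$-topos $\cat{X}$, the map $T^A(!)$ and the zero section induce an equivalence $\cat{T}^A \boxtimes \cat{X} \to T^A(\cat{X})$ in $\Logos$. Similarly, $!_*$ and the constant diagram functor induce an equivalence $\Fun(\Delta^n,\spaces) \boxtimes \cat{X} \to \Fun(\Delta^n,\cat{X})$.
\end{lemma}
\begin{proof}
Put $\sK = \sK_A$. Choose a presentation $\ell: \cat{P}(\sD) \to \cat{X}$, and sets of maps $V$ and $W$ whose local objects are $\cat{T}^A \subseteq \cat{P}(\sK^{op})$ and $\cat{X} \subseteq \cat{P}(\sD)$. Both $\sK^{op}$ and $\sD$ have finite limits, and a left exact functor on $\sK^{op} \times \sD$ amounts to one on each factor, because $(k,d) = (k,1) \times (1,d)$. By (L1), then, $\cat{E} = \cat{P}(\sK^{op} \times \sD)$ is the coproduct of $\cat{P}(\sK^{op})$ and $\cat{P}(\sD)$, with coprojections $a$ and $b$ given by restriction along the two projections. Therefore
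\[ \cat{T}^A \boxtimes \cat{X} \simeq \cat{E}[(aV \cup bW)^{-1}]. \]

On the other hand, $P_A\ell_*$ exhibits $T^A(\cat{X})$ as an accessible left exact localization of $\cat{E} = \Fun(\sK,\cat{P}(\sD))$. Its objects are the $F$ for which every $F(-,d)$ lies in $\cat{T}^A$ and every $F(k,-)$ lies in $\cat{X}$. By the Yoneda lemma, these are the objects that are local for the maps
\[ a(v) \times b(yd), \quad a(yk) \times b(w) \qquad (v \in V,\ d \in \sD,\ k \in \sK,\ w \in W). \]
A logos morphism inverts these maps if and only if it inverts $aV \cup bW$, since it preserves products and since $yd$ and $yk$ can be terminal. By (L3), $T^A(\cat{X})$ is therefore also $\cat{E}[(aV \cup bW)^{-1}]$. The coprojections are as claimed, because $P_A\ell_*a \simeq T^A(!)P_A$, and $P_A\ell_*b$ is $\ell$ followed by the zero section.

For the second statement, run the same argument with $\sK = \Delta^n$, with $V$ empty, and with the identity in place of $P_A$.
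\end{proof}

We can now write down the geometric tangent bundle. For a small $\infty$-category $\sD$ with finite limits, let $\sD_A$ be the result of applying (L2) to $\sD \times \sK_A$ with the following cones: the finite limit cones in each $\sD \times \{k\}$, and the squares that define $A$-excision in each $\{d\} \times \sK_A$. Limits in $T^A(\cat{Y})$ are objectwise, so $\Lex(\sD_A,\cat{Y}) \simeq \Lex(\sD,T^A(\cat{Y}))$, naturally in $\cat{Y} \in \Logos$. By (L1), this says that
\begin{equation} \label{eq:free} \Hom_{\Logos}(\cat{P}(\sD_A),\cat{Y}) \simeq \Hom_{\Logos}(\cat{P}(\sD),T^A(\cat{Y})). \end{equation}
Let $\eta: \cat{P}(\sD) \to T^A(\cat{P}(\sD_A))$ correspond to the identity. For a set $W$ of maps in $\cat{P}(\sD)$, let $W_A$ be the set of components $\eta(w)_k$, for $w \in W$ and $k \in \sK_A$.

\begin{proposition} \label{prop:exp}
The $\infty$-topos $\cat{T}^A$ is exponentiable. For $\cat{X} = \cat{P}(\sD)[W^{-1}]$ we have
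\[ \cat{X}^{\cat{T}^A} \simeq \cat{P}(\sD_A)[W_A^{-1}]. \]
\end{proposition}
\begin{proof}
The equivalence (\ref{eq:free}) takes $f$ to $T^A(f)\eta$, which sends $w$ to the natural transformation with components $f(\eta(w)_k)$. So $T^A(f)\eta$ inverts $W$ exactly when $f$ inverts $W_A$, and (\ref{eq:free}) restricts to a natural equivalence
\[ \Hom_{\Logos}(\cat{P}(\sD_A)[W_A^{-1}],\cat{Y}) \simeq \Hom_{\Logos}(\cat{X},T^A(\cat{Y})). \]
The right-hand side is $\Hom_{\Topos}(\cat{T}^A \boxtimes \cat{Y},\cat{X})$ by Lemma~\ref{lem:coproduct}, and every $\cat{X}$ has the stated form by (L1) and (L3).
\end{proof}

\begin{theorem} \label{thm:dual}
The functor $\cat{T}^\bullet = T^\bullet(\spaces)$ underlies an infinitesimal object in $\Topos$. That object corepresents the Goodwillie tangent structure on $\Logos$, and represents a dual tangent structure $U$ on $\Topos$, with $U^A(\cat{X}) = \cat{X}^{\cat{T}^A}$.
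\end{theorem}
\begin{proof}
The two maps in Lemma~\ref{lem:coproduct} are natural in $\cat{X}$, so $T^A \simeq \cat{T}^A \boxtimes -$ under $\id$. By Proposition~\ref{prop:recognize}(1), the action $T$ on $\Logos$ is equivalent to $\mu\cat{D}^\bullet$ for a monoidal functor $\cat{D}^\bullet$. Evaluation at $\spaces$ shows that the underlying functor of $\cat{D}^\bullet$ is $\cat{T}^\bullet$, which preserves the tangent pullbacks by Lemma~\ref{lem:restrict}. So $\cat{T}^\bullet$ is an infinitesimal object that corepresents $T$.

By Proposition~\ref{prop:exp}, we can form the action $U = \varepsilon\cat{T}^\bullet$ on $\Topos$. It preserves the tangent pullbacks because $T$ does, since
\[ \Hom_{\Topos}(\cat{Y},U^A(\cat{X})) \simeq \Hom_{\Logos}(\cat{X},T^A(\cat{Y})) \]
naturally in $A$.
\end{proof}

The monoidal structure on $\cat{T}^\bullet$ is unique by Lemma~\ref{lem:unique}, so $U$ is the geometric tangent structure of~\cite{ching}.

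\section{Points of the geometric tangent bundle} \label{sec:points}

An $\infty$-topos is \emph{injective} if it is a retract in $\Topos$ of some $\cat{P}(\sD)$, with $\sD$ small and finitely complete. Let $\Inj \subseteq \Topos$ be the full subcategory of these. It contains $\spaces$. Since $U^A$ takes $\cat{P}(\sD)$ to $\cat{P}(\sD_A)$, and any functor preserves retracts, $U$ restricts to a tangent structure on $\Inj$.

The \emph{$\infty$-category of points} of $\cat{X}$ is $p\cat{X} = \Fun^*(\cat{X},\spaces)$. Let $\Catprca$ consist of the presentable compactly-assembled $\infty$-categories and the functors that preserve filtered colimits. By~\cite[21.1.5.1, 21.1.5.3, 21.1.5.4]{SAG} (see also~\cite[4.9]{AL}), the functor
\[ p: \Inj \to \Catprca \]
is an equivalence, whose inverse takes $\cat{C}$ to the $\infty$-topos $\Fun^\omega(\cat{C},\spaces)$ of functors that preserve filtered colimits.

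We will compare $U$ and $T$ across this equivalence by means of Proposition~\ref{prop:recognize}(2), whose hypotheses are the subject of the next two lemmas. For a small $\infty$-category $\sC$, applying (L2) with no cones, and then (L1), produces an injective $\infty$-topos $\cat{A}^{\sC}$ with $\Fun^*(\cat{A}^{\sC},\cat{Y}) \simeq \Fun(\sC,\cat{Y})$.

\begin{lemma} \label{lem:codense}
The subcategory $\Inj$ is codense in $\Topos$.
\end{lemma}
\begin{proof}
For an $\infty$-topos $\cat{Y}$, consider the functors $h_{\cat{Y}} \subseteq m_{\cat{Y}}$ from $\Inj$ to large spaces given by
\[ h_{\cat{Y}}(\cat{X}) = \Hom_{\Logos}(\cat{X},\cat{Y}), \qquad m_{\cat{Y}}(\cat{X}) = \Hom_{\Catinf}(\cat{X},\cat{Y}). \]
Let $j: \Delta^{op} \to \Inj$ send $[n]$ to $\cat{A}^{\Delta^n}$. Then $j^*h_{\cat{Y}}$ is the simplicial space $N\cat{Y} = \Hom_{\Catinf}(\Delta^\bullet,\cat{Y})$, and the functor $N$ is fully faithful on $\Catinf$~\cite{JT}. Hence $m_{\cat{Z}}(\cat{X}) \simeq \Hom(j^*h_{\cat{X}},N\cat{Z})$, which says that $m_{\cat{Z}}$ is the right Kan extension of $N\cat{Z}$ along $j$. So
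\[ \Hom(h_{\cat{Y}},m_{\cat{Z}}) \simeq \Hom(N\cat{Y},N\cat{Z}) \simeq \Hom_{\Catinf}(\cat{Y},\cat{Z}), \]
where a functor $f: \cat{Y} \to \cat{Z}$ corresponds to the transformation $g \mapsto fg$. That transformation lands in $h_{\cat{Z}}$ if $f$ is a logos morphism. The converse follows from (L4) on taking $g$ to be a presentation of $\cat{Y}$. Thus $\Hom(h_{\cat{Y}},h_{\cat{Z}}) \simeq \Hom_{\Logos}(\cat{Y},\cat{Z})$.
\end{proof}

For any $\infty$-topos $\cat{X}$ and any exponentiable $\cat{D}$, the second part of Lemma~\ref{lem:coproduct} gives
\[ \Hom_{\Logos}(\cat{X}^{\cat{D}},\Fun(\Delta^\bullet,\spaces)) \simeq \Hom_{\Logos}(\cat{X},\Fun(\Delta^\bullet,\cat{D})). \]
Since $N$ is fully faithful, this amounts to an equivalence of $\infty$-categories
\begin{equation} \label{eq:points} p(\cat{X}^{\cat{D}}) \simeq \Fun^*(\cat{X},\cat{D}), \end{equation}
which is natural in $\cat{X}$ and $\cat{D}$, and is the identity when $\cat{D} = \spaces$.

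\begin{lemma} \label{lem:swap}
If $\cat{X}$ is injective, then $p\cat{X}$ is differentiable. For each $A$ there is an equivalence $T^Ap \simeq pU^A$ of functors on $\Inj$ that respects the zero sections.
\end{lemma}
\begin{proof}
Suppose that $\cat{X}$ is a retract of $\cat{P}(\sD)$. We get functors $s: p\cat{X} \to \Lex(\sD,\spaces)$ and $r: \Lex(\sD,\spaces) \to p\cat{X}$ that preserve filtered colimits, with $rs \simeq \id$. For diagrams $F$ of a given finite shape in the presentable $\infty$-category $p\cat{X}$, the comparison maps
\[ rs(\lim F) \to r(\lim sF) \to \lim rsF \]
exhibit $\lim F$ as a natural retract of $r(\lim sF)$. The latter preserves filtered colimits in $F$, because filtered colimits and limits in $\Lex(\sD,\spaces)$ are objectwise. Hence so does $\lim F$, and $p\cat{X}$ is differentiable.\footnote{This property of compactly-assembled $\infty$-categories is well known. It shows that $\Catprca \subseteq \Catdiff$, a point left open in the footnote to~\cite[3.6]{ching}.}

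Now consider the following span, natural in $\cat{X} \in \Inj$, in which $\rho$ is composition with the logos morphism $P_A: \Fun(\sK_A,\spaces) \to \cat{T}^A$:
\[ T^A(p\cat{X}) \xleftarrow{\;P_A\;} \Fun(\sK_A,p\cat{X}) \simeq \Fun^*(\cat{X},\Fun(\sK_A,\spaces)) \xrightarrow{\;\rho\;} \Fun^*(\cat{X},\cat{T}^A). \]
Let $Q(\cat{X})$ be its pushout in $\Catinf$. We claim that both ends map to $Q(\cat{X})$ by equivalences. A retract of an equivalence is an equivalence, so we may assume that $\cat{X} = \cat{P}(\sD)$. The two ends are then
\[ T^A(\Lex(\sD,\spaces)) \quad \text{and} \quad \Lex(\sD,T^A(\spaces)). \]
These are the same full subcategory of the middle term: the functors $\sD \times \sK_A \to \spaces$ that are left exact in the first variable and $A$-excisive in the second. Both legs of the span are left adjoint to the inclusion of this subcategory. For $\rho$, that is because $P_A: \Fun(\sK_A,\spaces) \to \cat{T}^A$ and its right adjoint are both left exact. So the legs are the same localization. A localization is an epimorphism in $\Catinf$ \cite[5.2.7.12]{HTT}, and the claim follows.

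With (\ref{eq:points}), we obtain natural equivalences
\[ T^A(p\cat{X}) \simeq \Fun^*(\cat{X},\cat{T}^A) \simeq p(U^A(\cat{X})), \]
the first of them under $\Fun(\sK_A,p\cat{X})$. On constant diagrams, the left leg is the zero section of $T^A$ by (G2). The right leg is the map induced by $\spaces \to \cat{T}^A$, which (\ref{eq:points}) identifies with $p$ of the zero section of $U^A$.
\end{proof}

\begin{theorem} \label{thm:points}
The Goodwillie tangent structure restricts to $\Catprca$, and $p$ extends to an equivalence of tangent $\infty$-categories
\[ (\Inj,U) \simeq (\Catprca,T). \]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:swap}, $\Catprca$ is a subcategory of $\Catdiff$ whose objects are closed under each $T^A$. For a morphism $G$ in $\Catprca$, the functors $T^A(G)$ and $T^\phi$ preserve filtered colimits by (G1), (G2) and (L4). So $T$ restricts to an action on $\Catprca$. Transport it along $p$ to an action $T'$ on $\Inj$. It remains to show that $T' \simeq U$ as actions, which will also show that $T'$ preserves the tangent pullbacks.

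By Lemmas~\ref{lem:codense} and~\ref{lem:swap}, Proposition~\ref{prop:recognize}(2) applies, and $T' \simeq \varepsilon\cat{D}^\bullet$ for some monoidal functor $\cat{D}^\bullet$. To identify $\cat{D}^\bullet$, evaluate at $\cat{A} = \cat{A}^{\Delta^0}$, for which $p\cat{A} \simeq \spaces$. Using (\ref{eq:points}), we find
\[ \cat{T}^A \simeq T^A(p\cat{A}) \simeq p(\cat{A}^{\cat{D}^A}) \simeq \Fun^*(\cat{A},\cat{D}^A) \simeq \cat{D}^A, \]
naturally in $A$. An equivalence between $\infty$-toposes is a logos morphism, so $\cat{T}^\bullet \simeq \cat{D}^\bullet$ as functors $\Weil \to \Logos$, and hence as monoidal functors by Lemma~\ref{lem:unique}. Therefore $T' \simeq \varepsilon\cat{T}^\bullet = U$.
\end{proof}

Applying the inverse of $p$, we recover the formula of~\cite[3.7]{ching}.

\begin{corollary}
If $\cat{X}$ is injective, then $U^A(\cat{X}) \simeq \Fun^\omega(T^A(p\cat{X}),\spaces)$.
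\end{corollary}

\end{document}
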